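\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\DB}{{\mathsf{DB}}_{\mathbf k}(\Sigma,\Gamma)}
\newcommand{\CF}{{\mathsf{Conf}}_{\mathbf k}(\Sigma,\Gamma)}

\begin{document}
\title{Divisor braids without link invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the presentation, due to B\"okstedt and Rom\~ao, of the divisor braid groups of a closed oriented surface with at least two strands of each colour. These groups are fundamental groups of hypersurface complements in a product of symmetric powers of the surface. A meridian of the hypersurface can be traced by moving either one of two points, and this forces it to be central. A relation among meridians gives a two-sphere in the product, and splitting this sphere into its components identifies the relation. The argument is the same for every genus and every graph. It uses no link invariants, no braid diagrams and no generating set for surface braid groups.
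\end{abstract}

\maketitle
\tableofcontents

MSC2020: {\tt 20F36; 55R80, 14F35.}

\section{Introduction}

This paper is about braids with coloured strands on a closed, connected, oriented surface $\Sigma$ of genus $g\ge 0$. The colours $1,\dots,r$ are the vertices of a graph $\Gamma$ without self-loops or multiple edges, and we write $\lambda\sim\mu$ when two colours are adjacent. There are $k_\lambda$ strands of colour $\lambda$. Strands of adjacent colours must stay apart, while any other two strands may cross. The resulting group $\DB$ of \emph{divisor braids} was introduced by B\"okstedt and Rom\~ao~\cite{BR}, who were led to it by moduli spaces of vortices with toric targets.

Their main theorem, at the end of Section~6 of~\cite{BR}, gives a presentation of $\DB$ in the \emph{very composite} case, where $k_\lambda\ge2$ for all $\lambda$. We make this assumption throughout. The presentation exhibits a central extension
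\begin{equation}\label{ext}
0\longrightarrow E\longrightarrow \DB\stackrel{h}{\longrightarrow} H_1(\Sigma;\ZZ)^{\oplus r}\longrightarrow 0,
\end{equation}
in which the Abelian group $E$ has one generator for each edge of $\Gamma$ and one relation for each vertex, and commutators are given by the intersection form of $\Sigma$. The torsion of $E$ is studied further in~\cite{Bok}.

The proof in~\cite{BR}, which is the only one we know of, has two halves. The first takes generators of the pure surface braid group from~\cite{GM} and derives relations among their images, partly by means of pictures. The second shows that these relations suffice. It constructs an invariant of coloured links in $S^1\times\Sigma$ at the level of singular chains, and checks that it is independent of choices, symmetric, homotopy invariant and additive.

We replace each half by one observation.
\begin{itemize}
\item A full twist of two points $z$ and $w$ can be performed by moving $z$ around $w$, and then its class is seen to depend only on $w$ and on the colour of $z$. It can equally be performed by moving $w$ around $z$. Hence it depends only on the two colours. In particular it equals all of its conjugates, so it is central.
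\item A relation among full twists gives a two-sphere in $\prod_\lambda S^{k_\lambda}\Sigma$. A sphere in a product is a sum of spheres in the factors, and a sphere in the $\lambda$-th factor can only contribute a multiple of the relation attached to the vertex $\lambda$.
\end{itemize}
The tools needed are transversality, isotopy extension and the homological invariance of intersection numbers. No result of~\cite{BR} is assumed; the steps that we share with that paper are pointed out as they occur.

In Section~\ref{sec:fund} we recall the definition of divisor braids and obtain the map $h$ from general position. Section~\ref{sec:mer} contains the first observation, together with the computation of commutators. Section~\ref{sec:int} contains the second, and ends with the presentation (Theorem~\ref{main}).

\section{Divisor braids from a hypersurface complement}\label{sec:fund}

\subsection{Basic definitions}

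Give $\Sigma$ a complex structure compatible with its orientation. The symmetric power $S^k\Sigma$, whose points are the effective divisors of degree $k$, is then a compact complex manifold. We work with three spaces
\[
U\;\subset\; X\;\subset\; Y:=\prod_{\lambda=1}^r S^{k_\lambda}\Sigma .
\]
The open set $X=\CF$ consists of those $(d_1,\dots,d_r)$ for which $d_\lambda$ and $d_\mu$ have disjoint supports whenever $\lambda\sim\mu$. In the open set $U$, all $\sum_\lambda k_\lambda$ points are distinct. Fix a basepoint $(Z_1,\dots,Z_r)\in U$, view each $Z_\lambda$ as a subset of $\Sigma$, and put $Z=\bigcup_\lambda Z_\lambda$. The elements of $\pi_1(U)$ are the \emph{colour-pure braids}. We compose loops from left to right and write $[a,b]=aba^{-1}b^{-1}$.

The complement $Y\setminus U$ is a union of analytic hypersurfaces $D_{\lambda,\mu}=D_{\mu,\lambda}$, on which a point of colour $\lambda$ collides with another point of colour $\mu$; here $\lambda=\mu$ is allowed. Call a collision \emph{simple} if just one pair of points coincides. The other collisions form an analytic subset of complex codimension at least two in $Y$. Near a simple collision, let $x$ and $y$ be the positions of the two points in a chart of $\Sigma$, and put
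\begin{equation}\label{local}
q=x-y\quad\text{if }\lambda\ne\mu,\qquad q=(x-y)^2\quad\text{if }\lambda=\mu .
\end{equation}
Then $q$, $x+y$ and the positions of the remaining points are local coordinates on $Y$, in which $Y\setminus U$ has the equation $q=0$.

\begin{defn}
A \emph{meridian of type $\{\lambda,\mu\}$} is a based loop in $U$ that follows some path (its \emph{tail}) to a point near a simple collision in $D_{\lambda,\mu}$, runs once anticlockwise around a small circle $|q|=\epsilon$ with the other coordinates fixed, and returns along the tail.
\end{defn}

On the small circle, the two points perform a half twist if $\lambda=\mu$ and a full twist if $\lambda\ne\mu$. Since the tail is arbitrary, a conjugate of a meridian is a meridian of the same type.

Divisor braids are defined in~\cite{BR} as colour-pure braids modulo \emph{crossing moves}. Such a move alters two strands of colours $\lambda\not\sim\mu$ inside a small cylinder in $[0,1]\times\Sigma$ that contains no other strand; if $\lambda=\mu$, it may also reconnect them. The two-strand braid group of a disc is generated by the half twist, and its pure subgroup by the full twist. So the crossing moves are exactly the multiplications by powers of meridians of these types, and the definition can be phrased as follows.

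\begin{defn}
The \emph{divisor braid group} $\DB$ is the quotient of $\pi_1(U)$ by the normal subgroup generated by the meridians of all types $\{\lambda,\mu\}$ with $\lambda\not\sim\mu$, including those with $\lambda=\mu$.
\end{defn}

\subsection{General position}

Let $D$ be a closed analytic hypersurface in a complex manifold $M$, and let $D'\subset D$ be a closed analytic subset, of complex codimension at least two in $M$, that contains the singular points of $D$. We use the following standard facts; see \cite[Chapter~3]{Hir} and \cite[\S\S0.4, 1.1]{GH}.
\begin{itemize}
\item[(T1)] A path in $M$ can be perturbed, with its ends fixed, so that its interior avoids $D$. A map from a compact oriented surface to $M$ whose boundary avoids $D$ can be perturbed, with its boundary fixed, to a \emph{generic} map: one that misses $D'$ and meets $D$ transversally, at finitely many points.
\item[(T2)] For a generic map $f$ from a closed oriented surface, the signed count $f\cdot D$ of these points depends only on the homology class of $f$, and is additive in this class.
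\end{itemize}
When $D=Y\setminus U$, we take $D'$ to be the set of non-simple collisions. Removing small discs around the intersection points gives one more fact.
\begin{itemize}
\item[(T3)] If a based loop in $U$ bounds a generic disc in $Y$, then its class in $\pi_1(U)$ is a product of meridians, one for each intersection point, each raised to the sign of that point.
\end{itemize}

The next lemma is classical (cf.~\cite{DT}), and we include the usual argument. It is the only place where the assumption $k_\lambda\ge2$ enters.

\begin{lemma}\label{mono}
Let $F$ be the complement of a finite, possibly empty, subset of $\Sigma$, and let $k\ge2$. Then $\pi_1(S^kF)\cong H_1(F;\ZZ)$, by a map that takes a braid to the sum of its strands.
\begin{proof}
Use a basepoint of the form $kz$. By (T1), any loop can be deformed so that its $k$ points are distinct except at the ends, and it then consists of $k$ loops at $z$. Thus $\pi_1(F)^k\to\pi_1(S^kF)$ is onto. The $k\ge 2$ factors commute with one another and have the same image. Hence $\pi_1(S^kF)$ is Abelian, and moving a single point gives a surjection $H_1(F;\ZZ)\to\pi_1(S^kF)$.

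Any map $u:F\to S^1$ induces a map $S^kF\to S^1$, $\sum x_i\mapsto\prod u(x_i)$, whose degree on a loop formed by $k$ paths is the degree of $u$ on the sum of these paths. Such degrees separate the elements of the free Abelian group $H_1(F;\ZZ)$. So the surjection is injective, and its inverse is as described, for any basepoint.
\end{proof}
\end{lemma}

The first assertion below is also proved, by general position, in \cite[Section~3]{BR}.

\begin{proposition}\label{fund}
The inclusion $U\subset X$ induces an isomorphism $\DB\cong\pi_1(X)$. The inclusion $X\subset Y$ induces a surjection
\[
h:\DB\longrightarrow\pi_1(Y)=H_1(\Sigma;\ZZ)^{\oplus r},
\]
whose kernel $E$ is generated by the classes of the meridians.
\begin{proof}
Let $M$ be $X$ or $Y$. By (T1), the map $\pi_1(U)\to\pi_1(M)$ is onto. It kills the meridians of the simple collisions that lie in $M$, and by (T1) and (T3) these generate its kernel. A simple collision in $D_{\lambda,\mu}$ lies in $X$ precisely when $\lambda\not\sim\mu$. Both assertions follow, with $\pi_1(Y)$ given by Lemma~\ref{mono}.
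\end{proof}
\end{proposition}

\section{Two computations using meridians}\label{sec:mer}

Let $\Sigma_\lambda:=\Sigma\setminus(Z\setminus Z_\lambda)$. Freezing all colours other than $\lambda$ at the basepoint embeds $S^{k_\lambda}\Sigma_\lambda$ in $X$. By Lemma~\ref{mono}, this gives a homomorphism
\[
\phi_\lambda:H_1(\Sigma_\lambda;\ZZ)\longrightarrow\DB,
\]
and a braid in which only colour $\lambda$ moves is the image under $\phi_\lambda$ of the sum of its strands of that colour. For a puncture $w\in Z\setminus Z_\lambda$, let $c_w\in H_1(\Sigma_\lambda;\ZZ)$ be the class of a small anticlockwise circle around $w$.

\begin{lemma}\label{central}
All meridians of type $\{\lambda,\mu\}$ have the same class $\beta_{\lambda,\mu}=\beta_{\mu,\lambda}$ in $\DB$. This class is central, it is trivial if $\lambda\not\sim\mu$, and for each $\lambda$
\begin{equation}\label{vertex}
\prod_{\mu\ne\lambda}\beta_{\lambda,\mu}^{\,k_\mu}=e .
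\end{equation}
\begin{proof}
Meridians with $\lambda\not\sim\mu$ are trivial by definition, which disposes of the case $\lambda=\mu$. Consider any meridian with $\lambda\ne\mu$. By isotopy extension \cite[Chapter~8]{Hir}, its tail, which we may take to be smooth, is the motion of $Z$ under an isotopy $\psi_t$ of $\Sigma$ with $\psi_0=\mathrm{id}$. Applying $\psi_t\psi_1^{-1}$ to the small circle, with $t$ going from $1$ to $0$, slides this circle back along the tail. So the meridian is homotopic to the full twist of two points $z\in Z_\lambda$ and $w\in Z_\mu$ inside an embedded open disc that contains no other point of $Z$.

Identify this disc with $\CC$, preserving the orientation. A loop of pairs $(x,y)$ of distinct points in $\CC$ is determined up to homotopy by the winding number of $x-y$. The twist can therefore be performed by moving $z$ once around $w$, or by moving $w$ once around $z$, and its class is
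\[
\phi_\lambda(c_w)=\phi_\mu(c_z).
\]
This equality holds for every pair $(z,w)\in Z_\lambda\times Z_\mu$, since every pair lies in such a disc. The left side does not involve $z$, the right side does not involve $w$, and neither involves the disc. Hence all meridians of type $\{\lambda,\mu\}$ have the same class $\beta_{\lambda,\mu}$. Conjugation preserves the set of these meridians, so $\beta_{\lambda,\mu}$ is central.

Finally, the circles around all the punctures together bound a compact subsurface of $\Sigma_\lambda$, so $\sum_{w\in Z\setminus Z_\lambda}c_w=0$. Applying $\phi_\lambda$ gives~\eqref{vertex}.
\end{proof}
\end{lemma}

If $\gamma$ is a loop in $\Sigma$ that is based at a point of $Z$ and avoids the other points of $Z$, let $\alpha(\gamma)\in\DB$ be the braid that moves this one point along $\gamma$. We write $\sharp(\cdot,\cdot)$ for the intersection pairing on $H_1(\Sigma;\ZZ)$.

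\begin{lemma}\label{comm}
For two such loops $\gamma$ and $\delta$, based in $Z_\lambda$ and $Z_\mu$ respectively,
\[
[\alpha(\gamma),\alpha(\delta)]=\beta_{\lambda,\mu}^{-\sharp(\gamma,\delta)} .
\]
\begin{proof}
If $\lambda=\mu$, both braids lie in the Abelian image of $\phi_\lambda$, and both sides are trivial. If $\lambda\ne\mu$, make $\gamma$ and $\delta$ smooth and transversal. Map the square $[0,1]^2$ to $Y$ by placing the two moving points at $\gamma(s)$ and $\delta(t)$, and leaving the others at rest. The boundary of the square is a loop in $U$ that represents the commutator. The square leaves $U$ exactly where $\gamma(s)=\delta(t)$, and these are simple collisions in $D_{\lambda,\mu}$. Near each of them $q=\gamma(s)-\delta(t)$, with Jacobian $-\det(\dot\gamma,\dot\delta)\neq0$. So the square is generic, and its signs add up to $-\sharp(\gamma,\delta)$. Now apply (T3) and Lemma~\ref{central}.
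\end{proof}
\end{lemma}

\begin{remark}
That a braid with one moving point depends only on a homology class, and that this yields~\eqref{vertex}, was noticed in \cite[Section~4]{BR}. There, centrality is checked against a list of generators. Here it is proved first, and the generators will then come from Proposition~\ref{fund}. Studying a hypersurface complement by showing that its meridians are central is a familiar strategy from work on Zariski's conjecture; see~\cite{Nor}.
\end{remark}

\section{Intersection numbers and the presentation}\label{sec:int}

\subsection{Spheres in a product of symmetric powers}

It remains to see that the classes $\beta_{\lambda,\mu}$ satisfy no further relations. In products over $\lambda\sim\mu$, each edge of $\Gamma$ is counted once.

\begin{lemma}\label{spheres}
If $\prod_{\lambda\sim\mu}\beta_{\lambda,\mu}^{\,n_{\lambda,\mu}}=e$, then there are integers $m_1,\dots,m_r$ such that
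\[
n_{\lambda,\mu}=k_\mu m_\lambda+k_\lambda m_\mu\qquad\text{whenever }\lambda\sim\mu .
\]
\begin{proof}
Represent the product by a concatenation of meridians and their inverses. Filling in the small circles gives a disc in $Y$ that is bounded by this loop and has signed intersection $n_{\lambda,\mu}$ with $D_{\lambda,\mu}$, for each edge. By Proposition~\ref{fund}, the loop also bounds a disc in $X$, which misses these hypersurfaces. The two discs form a based sphere $f:S^2\to Y$ with
\[
f\cdot D_{\lambda,\mu}=n_{\lambda,\mu}\qquad\text{whenever }\lambda\sim\mu .
\]

Since $\pi_2(Y)=\bigoplus_\nu\pi_2(S^{k_\nu}\Sigma)$, we can write $[f]=[f_1]+\dots+[f_r]$, where $f_\nu$ is a sphere in the $\nu$-th factor, with all other colours frozen at the basepoint. Fix an edge $\lambda\sim\mu$. If $\nu\notin\{\lambda,\mu\}$, then $f_\nu$ misses $D_{\lambda,\mu}$. On the $\lambda$-th factor, $D_{\lambda,\mu}$ cuts out the $k_\mu$ hypersurfaces
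\[
W_w:=w+S^{k_\lambda-1}\Sigma\;\subset\; S^{k_\lambda}\Sigma,\qquad w\in Z_\mu .
\]
Each has multiplicity one, because the equation $x-y$ in~\eqref{local} restricts to $x-w$. Now $W_w$ is defined for every $w\in\Sigma$, and its homology class is independent of $w$ because $\Sigma$ is connected. So the integer $m_\lambda:=f_\lambda\cdot W_w$ depends neither on $w$ nor on $\mu$, and $f_\lambda\cdot D_{\lambda,\mu}=k_\mu m_\lambda$. In the same way $f_\mu\cdot D_{\lambda,\mu}=k_\lambda m_\mu$. By (T2), these two numbers add up to $n_{\lambda,\mu}$.
\end{proof}
\end{lemma}

\begin{remark}
Reading off relations among meridians from intersection numbers is the classical way to compute the first homology of a hypersurface complement. The numbers $f\cdot D_{\lambda,\mu}$ do the job of the linking numbers in \cite[Sections~5 and~6]{BR}. They are needed only for a single closed sphere, so no invariant of braids has to be defined, and we do not have to know the groups $\pi_2(S^{k}\Sigma)$.
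\end{remark}

\subsection{Application to divisor braids}

Let $a_1,\dots,a_{2g}$ be any basis of $H_1(\Sigma;\ZZ)$. For each $\lambda$ and $\ell$, choose a loop $\gamma_{\lambda,\ell}$ in the class $a_\ell$ that is based at a point of $Z_\lambda$ and avoids the rest of $Z$, and put $\alpha_{\lambda,\ell}:=\alpha(\gamma_{\lambda,\ell})$.

\begin{thm}[B\"okstedt--Rom\~ao]\label{main}
Suppose that $k_\lambda\ge2$ for every colour $\lambda$. Let $G$ be the group with generators $a_{\lambda,\ell}$ and $b_{\lambda,\mu}$, for $1\le\lambda,\mu\le r$ and $1\le\ell\le2g$, and relations
\begin{enumerate}
\item[(i)] $[b_{\lambda,\mu},b_{\lambda',\mu'}]=e$,
\item[(ii)] $b_{\lambda,\mu}=e$ if $\lambda\not\sim\mu$,
\item[(iii)] $b_{\lambda,\mu}=b_{\mu,\lambda}$,
\item[(iv)] $\prod_{\mu\ne\lambda}b_{\lambda,\mu}^{\,k_\mu}=e$ for each $\lambda$,
\item[(v)] $[b_{\lambda,\mu},a_{\nu,\ell}]=e$,
\item[(vi)] $[a_{\lambda,\ell},a_{\mu,\ell'}]=b_{\lambda,\mu}^{\,\sharp(a_\ell,a_{\ell'})}$.
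\end{enumerate}
Then $a_{\lambda,\ell}\mapsto\alpha_{\lambda,\ell}$, $b_{\lambda,\mu}\mapsto\beta_{\lambda,\mu}^{-1}$ defines an isomorphism
\[
G\;\cong\;\DB\;\cong\;\pi_1(\CF).
\]
Moreover, \eqref{ext} is a central extension, and $E$ is the Abelian group with generators $b_{\lambda,\mu}$ and relations {\rm (ii)--(iv)}.
\begin{proof}
By Lemmas~\ref{central} and~\ref{comm}, the assignment respects (i)--(vi), so it defines a homomorphism $G\to\DB$. The elements $h(\alpha_{\lambda,\ell})$ form a basis of $H_1(\Sigma;\ZZ)^{\oplus r}$, and the central elements $\beta_{\lambda,\mu}$ generate $E=\ker h$ by Proposition~\ref{fund}. Hence the homomorphism is onto, and~\eqref{ext} is a central extension.

Using the relations other than (iv), any element of $G$ can be written as
\[
\prod_{\lambda,\ell}a_{\lambda,\ell}^{\,p_{\lambda,\ell}}\;\prod_{\lambda\sim\mu}b_{\lambda,\mu}^{\,n_{\lambda,\mu}},
\]
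with the first product taken in a fixed order. Suppose that this element lies in the kernel. Applying $h$ to its image shows that all $p_{\lambda,\ell}$ vanish. Lemma~\ref{spheres} then gives $n_{\lambda,\mu}=k_\mu m_\lambda+k_\lambda m_\mu$, so by (i)--(iii) the element equals
\[
\prod_{\lambda=1}^r\Big(\prod_{\mu\ne\lambda}b_{\lambda,\mu}^{\,k_\mu}\Big)^{m_\lambda},
\]
which is trivial by (iv). This proves injectivity. The last step used only (i)--(iv), so it also gives the presentation of $E$. The identification with $\pi_1(\CF)$ is part of Proposition~\ref{fund}.
\end{proof}
\end{thm}

The inverse in $b_{\lambda,\mu}\mapsto\beta_{\lambda,\mu}^{-1}$ only reflects our orientation conventions: $b_{\lambda,\mu}$ corresponds to the clockwise full twist.

\begin{example}
Let $\Gamma$ be a single edge. Then $E$ has one generator $b$, with relations $b^{k_1}=b^{k_2}=e$. So $\DB$ is a central extension of $H_1(\Sigma;\ZZ)^{\oplus2}$ by $\ZZ/\gcd(k_1,k_2)$, which is the two-colour result of \cite[Section~5]{BR}.
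\end{example}

\begin{remark}
Central extensions of a similar shape occur as fundamental groups of spaces of maps from $\Sigma$ to $S^2$, by work of Larmore and Thomas~\cite{LT} and of Kallel~\cite{Kal}. They also occur as two-step nilpotent quotients of braid groups of surfaces with coloured strands. For at least three strands of each colour, such quotients are studied in~\cite{BGG,DPS} with the help of presentations of surface braid groups.
\end{remark}

\end{document}
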